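# A short proof that the free 0-generated GLP-algebras have decidable theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakhomov proved that the free 0-generated $\mathrm{GLP}_n$-algebra has a decidable first-order theory for every finite $n$. We give a short proof. Tuples of elements are viewed as colourings of Ignatiev's frame, and two operations on colourings act on a finite set of types by explicit formulas. The same formulas also decide the theory for infinitely many modalities, which answers a question of Beklemishev and Visser.

## Introduction

For $n\le\omega$, a *$\mathrm{GLP}_n$-algebra* is a Boolean algebra with operators $\Diamond_i$ ($i<n$) satisfying

$$\Diamond_i0=0,\qquad \Diamond_i(a\vee b)=\Diamond_ia\vee\Diamond_ib,\qquad \Diamond_ia=\Diamond_i(a\wedge\neg\Diamond_ia),$$
$$\Diamond_ja\le\Diamond_ia,\qquad \Diamond_ia\le\neg\Diamond_j\neg\Diamond_ia\qquad(i<j).$$

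Let $F_n$ be the free $\mathrm{GLP}_n$-algebra on the empty set of generators. It is the Lindenbaum algebra of the closed fragment of Japaridze's provability logic with $n$ modalities.

**Previous results.** Artemov and Beklemishev [2] proved that $\mathrm{Th}(F_1)$ is decidable. Beklemishev and Visser [5, Problem 33] asked whether $\mathrm{Th}(F_\omega)$ is decidable. Pakhomov [10] settled the finite cases.

**Theorem 1 (Pakhomov).** *For every finite $n$, the first-order theory of $F_n$ is decidable.*

His is the only proof I know of; Beklemishev [3] describes it as "rather complicated". It develops free extensions of algebras, a normal form theory for linear algebras, and two quotient constructions. It also uses the arithmetical completeness of GLP, Beklemishev's blow-up models for GLP with variables, and [2]. For $F_\omega$, Aguilera and Pakhomov [1] showed that the set of valid identities is decidable.

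**What is new.** Sections 1–3 give a short proof of Theorem 1, with one explicit algorithm for all $n$. It uses none of the machinery just listed. Apart from ordinal arithmetic, its only external ingredient is Ignatiev's 1993 theorem, stated below, which says only when two closed terms are equal. Section 4 adds two brief lemmas and obtains the following result, which to my knowledge was open.

**Theorem 2.** *The first-order theory of $F_\omega$ is decidable.*

**Sources of the ideas.** Computing with finite types is the composition method [6, 12], which Pakhomov also uses. Our sum and Lemma 3 are concrete counterparts of his linear product and extension sequences. Lemma 1 is essentially known (see [4, 8, 11]), but we include its proof.

The new step is Lemma 4, together with a notion of type that also records initial segments. In [10], each additional modality doubles the length of the quantifier prefix. Here an additional modality corresponds to a map from one finite set of types to itself.

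## 1. The algebras as algebras of sets

All ordinals are countable. Put $\ell(0)=0$ and $\ell(\gamma+\omega^\beta)=\beta$. Put $\tau_0=1$ and $\tau_{n+1}=\omega^{\tau_n}$, so that $\sup_n\tau_n=\varepsilon_0$.

A *point* is a sequence of ordinals $x=(x_0,x_1,\dots)$ with $x_{i+1}\le\ell(x_i)$ for all $i$. On the set $I$ of all points define

$$xR_iy\iff y_i<x_i\ \text{ and }\ y_j=x_j\text{ for all }j<i,$$
$$\Diamond_iX=\{x:\ xR_iy\text{ for some }y\in X\}.$$

Call $D\subseteq I$ a *frame* if $x\in D$ and $xR_iy$ imply $y\in D$. The operators $\Diamond_i$ can then be computed inside $D$, and the restriction map $X\mapsto X\cap D$ is a homomorphism. Examples of frames are

$$I_\beta=\{x:x_0\le\beta\},\qquad U=\{x:x_0<\varepsilon_0\}.$$

**Ignatiev's theorem** ([9]; see also [4], and [11, §4] for this formulation). *A closed modal formula is provable in GLP if and only if it holds at every point of $U$. Equivalently, two closed terms are equal in $F_\omega$ if and only if they define the same subset of $U$.*

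A *test* is a condition of the form $x_i>\alpha$. A *step set* in a frame $D$ is a subset defined by a finite Boolean combination of tests. Let $B(D)$ be the Boolean algebra of step sets in $D$.

**Lemma 1.** *$B(D)$ is closed under every $\Diamond_i$, and $F_\omega\cong B(U)$.*

*Proof.* It suffices to prove closure for $D=I$. Fix $i$. Every step set is a finite union of sets $P\cap Q$, where the step set $P$ depends only on coordinates $<i$, and $Q\ne\emptyset$ depends only on coordinates $\ge i$. For such sets,

$$\Diamond_i(P\cap Q)=P\cap\{x:x_i>\mu\},\qquad\text{where }\mu=\min\{y_i:y\in Q\}.\tag{1}$$

The inclusion $\subseteq$ is clear. Conversely, let $x\in P$ with $x_i>\mu$, and take $y\in Q$ with $y_i=\mu$. Then $(x_0,\dots,x_{i-1},y_i,y_{i+1},\dots)$ is an $R_i$-successor of $x$ in $P\cap Q$. This proves closure.

By Ignatiev's theorem, it remains to define each test $x_i>\alpha$ with $\alpha<\varepsilon_0$ by a closed term. Put $Q_{i,0}=I$. For $0<\alpha<\varepsilon_0$, split off the last term of the Cantor normal form to write $\alpha=\gamma+\omega^\beta$ with $\gamma,\beta<\alpha$, and put

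$$Q_{i,\alpha}=\Diamond_iQ_{i,\gamma}\cap Q_{i+1,\beta}.$$

We show by induction on $\alpha$, for all $i$, that $Q_{i,\alpha}$ depends only on coordinates $\ge i$ and that the least value of $x_i$ on it is $\alpha$. This is clear for $\alpha=0$.

For $\alpha>0$, (1) and the induction hypothesis give $Q_{i,\alpha}=\{x_i>\gamma\}\cap Q_{i+1,\beta}$. On this set $x_i>\gamma$ and $\ell(x_i)\ge\beta$, so $x_i\ge\gamma+\omega^\beta=\alpha$. To attain $\alpha$, take $y\in Q_{i+1,\beta}$ with $y_{i+1}=\beta$, and replace $y_i,y_{i-1},\dots,y_0$ by $\alpha,\omega^\alpha,\omega^{\omega^\alpha},\dots$.

Now (1) gives $\{x_i>\alpha\}=\Diamond_iQ_{i,\alpha}$, which is the value of a closed term. ∎

**Lemma 2.** *For finite $n$, the set $W_n=\{x\in I_{\tau_n}:x_n=0\}$ is a frame, and $F_n$ is isomorphic to $B(W_n)$ with the operators $\Diamond_i$, $i<n$.*

*Proof.* If $x_n>0$, then successively $x_{n-1}\ge\tau_1,\dots,x_0\ge\tau_n$. Hence $W_n$ is $I_{\tau_n}$ without its lexicographically largest point $(\tau_n,\dots,\tau_0,0,\dots)$, so it is a frame.

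In $U$ we have $\Diamond_n1=\{x_n>0\}$ and $\Diamond_0\Diamond_n1=\{x_0>\tau_n\}$. Therefore

$$U\setminus W_n=\Diamond_n1\cup\Diamond_0\Diamond_n1.$$

The restriction $B(U)\to B(W_n)$ is surjective and sends $\Diamond_n1$ to $0$. Any homomorphism that sends $\Diamond_n1$ to $0$ also sends $U\setminus W_n$ to $0$, and so factors through this restriction. By Lemma 1, $B(W_n)$ is thus the free 0-generated algebra among the $\mathrm{GLP}_\omega$-algebras satisfying $\Diamond_n1=0$. These algebras are exactly the $\mathrm{GLP}_n$-algebras with zero operators $\Diamond_i$ added for $i\ge n$. ∎

In $B(I_{\tau_n})$, the set $W_n$ is the value of $w=\neg\Diamond_n1$. So a sentence about $F_n$ translates into one about $B(I_{\tau_n})$: restrict the quantifiers to elements below $w$, and intersect each constant and the result of each operation with $w$. **For Theorem 1 it therefore suffices to decide the theory of $B(I_{\tau_n})$.**

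## 2. Two operations on colourings

An *$r$-colouring of height $\beta$* is a map $M:I_\beta\to\{0,1\}^r$ whose fibres are step sets. This is the same thing as an $r$-tuple of elements of $B(I_\beta)$. Its *length* is $|M|=1+\beta$.

Write points as $(\xi,y)$, where $\xi$ is the first coordinate and $y\in I_{\ell(\xi)}$ is the remaining sequence. The map $y\mapsto M(\xi,y)$ is *row $\xi$* of $M$. Row $\beta$ is the *top row*.

**Sum.** Let $M,N$ be $r$-colourings of heights $\alpha,\beta$. The colouring $M+N$ has height $\alpha+1+\beta$. It consists of the rows of $M$ followed by those of $N$:

$$(M+N)(\xi,y)=M(\xi,y)\quad(\xi\le\alpha),$$
$$(M+N)(\alpha+1+\xi,y)=N(\xi,y)\quad(\xi\le\beta).$$

This makes sense because $\ell(\alpha+1+\xi)=\ell(\xi)$. The sum is associative, and $|M+N|=|M|+|N|$. Conversely, cutting a colouring after any row other than the top one expresses it as a sum.

**Lift.** As in [7], put $e(0)=0$ and $e(\beta)=\omega^\beta$ for $\beta>0$. Then

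$$\ell(e(\beta))=\beta,\qquad\{\ell(\xi):\xi<e(\beta)\}=\{\gamma:\gamma<\beta\}.\tag{2}$$

For $M$ of height $\beta$, define the colouring $EM$ of height $e(\beta)$ by

$$(EM)(\xi,y)=M(y).$$

Thus $|EM|=\omega^\beta$, and the top row of $EM$ is $M$.

Sums, lifts, rows and the pieces of a cut are again colourings. Indeed, each of these reindexings turns a test into a test or a constant, and the two parts of a sum are separated by the test $x_0>\alpha$.

**Lemma 3.** *Every colouring $N$ has the form $EN_1+\dots+EN_s$ with $s\ge1$.*

*Proof.* Finitely many tests determine $N$. Cut $N$ after each non-top row $\alpha$ for which $x_0>\alpha$ is one of these tests. In each resulting piece, the colour of $(\xi,y)$ depends only on $y$.

Cut each piece further according to the Cantor normal form of its length. Every piece $K$ now has length $\omega^\gamma$ for some $\gamma$, and satisfies $K(\xi,y)=K(e(\gamma),y)$. So $K$ is the lift of its top row. ∎

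For an $(r+1)$-colouring $N$, let $N^-$ be the $r$-colouring obtained by forgetting the last bit. For an $r$-colouring $M$ of height $\beta$, put

$$\operatorname{Ext}M=\{N:N^-=M\},\qquad \operatorname{Seg}M=\bigcup_{\gamma<\beta}\operatorname{Ext}(M{\restriction}I_\gamma).$$

So $\operatorname{Ext}M$ lists the ways to choose one more element of the algebra, and $\operatorname{Seg}M$ lists the ways to do so on a proper initial segment.

We apply $+$ and $E$ to sets elementwise. We write $Z^+$ for the closure of $Z$ under $+$, so $\emptyset^+=\emptyset$.

**Lemma 4.** *For all $r$-colourings $M,N$,*

$$\begin{aligned}
\operatorname{Ext}(M+N)&=\operatorname{Ext}M+\operatorname{Ext}N,\\
\operatorname{Seg}(M+N)&=\operatorname{Seg}M\ \cup\ \operatorname{Ext}M\ \cup\ (\operatorname{Ext}M+\operatorname{Seg}N),\\
\operatorname{Seg}(EM)&=(E\operatorname{Seg}M)^+,\\
\operatorname{Ext}(EM)&=E\operatorname{Ext}M\ \cup\ \big((E\operatorname{Seg}M)^++E\operatorname{Ext}M\big).
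\end{aligned}$$

*Proof.* The first identity follows by cutting after the top row of $M$. So does the second, since a proper initial segment of $M+N$ ends before, at, or after that row.

For the last two, let $M$ have height $\beta$. By Lemma 3, it suffices to consider colourings $K=EK_1+\dots+EK_s$. If $K_j$ has height $\gamma_j$, then $|K|=\omega^{\gamma_1}+\dots+\omega^{\gamma_s}$, while $|EM|=\omega^\beta$. Hence:

- $|K|<|EM|$ if and only if all $\gamma_j<\beta$;
- $|K|=|EM|$ if and only if $\gamma_s=\beta$ and $\gamma_j<\beta$ for all $j<s$.

In either case, $K^-$ is a restriction of $EM$ exactly when $K^-(\xi,y)=M(y)$ on the whole domain of $K$. On the $j$th summand, $K^-(\xi,y)=K_j^-(y)$, and $y$ takes all values in $I_{\gamma_j}$. So the condition says that $K_j^-=M{\restriction}I_{\gamma_j}$ for every $j$. The two cases now give the third and fourth identities, respectively. ∎

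## 3. Types and the decision procedure

Fix $m$, and consider formulas using only $\Diamond_0,\dots,\Diamond_m$. Define the *$k$-type* $t_k(M)$ of a colouring $M$ by recursion on $k$. First,

$$t_0(M)=(C,P_0,\dots,P_m),$$

where $C$ is the set of colours used by $M$ and $P_i=\{(M(x),M(y)):xR_iy\}$. Next,

$$t_{k+1}(M)=\big(t_k[\operatorname{Ext}M],\ t_k[\operatorname{Seg}M]\big),$$

where square brackets denote images. The $k$-type of an $r$-colouring lies in the finite set $T_{k,r}$ given by

$$T_{0,r}=\mathcal P(\{0,1\}^r)\times\mathcal P(\{0,1\}^r\times\{0,1\}^r)^{m+1},\qquad T_{k+1,r}=\mathcal P(T_{k,r+1})^2.$$

**Lemma 5.** *From a sentence $\varphi$ one can compute a number $k$ and a set $T\subseteq T_{k,0}$ with the following property. For every $\beta$, we have $B(I_\beta)\models\varphi$ if and only if the unique $0$-colouring of height $\beta$ has its $k$-type in $T$.*

*Proof.* Introduce variables for subterms, so that diamonds occur only in equations $Y=\Diamond_iX$ with $X,Y$ variables. Replace each such equation by

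$$\forall Z\,(Z\cap Y=0\ \leftrightarrow\ Z\cap\Diamond_iX=0).$$

Put the result in prenex form, and let $k$ be the number of quantifiers.

The truth of each atomic subformula at a tuple $M$ can now be read from $t_0(M)$. A Boolean equation holds if and only if every colour in $C$ satisfies it. The equation $Z\cap\Diamond_iX=0$ holds if and only if there is no $(c,d)\in P_i$ in which the $Z$-bit of $c$ and the $X$-bit of $d$ are both $1$.

A quantifier at $M$ ranges over $\operatorname{Ext}M$, and the first component of $t_{j+1}(M)$ lists the $j$-types of that set. By induction on $j$, the truth at $M$ of the subformula with $j$ remaining quantifiers can be computed from $t_j(M)$. Let $T$ be the set of elements of $T_{k,0}$ on which this evaluation returns "true". ∎

Define computable operations $+$ and $E$ on each $T_{k,r}$ by recursion on $k$. On $T_{0,r}$, put

$$\begin{aligned}
(C,\bar P)+(C',\bar P')&=\big(C\cup C',\ P_0\cup P_0'\cup(C'\times C),\ P_1\cup P_1',\dots,P_m\cup P_m'\big),\\
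E(C,\bar P)&=\big(C,\ C\times\operatorname{ran}P_0,\ P_0,\dots,P_{m-1}\big).
\end{aligned}$$

Here $\operatorname{ran}P_0$ is the set of second components of pairs in $P_0$. On $T_{k+1,r}$, put

$$\begin{aligned}
(A,S)+(A',S')&=\big(A+A',\ S\cup A\cup(A+S')\big),\\
E(A,S)&=\big(EA\cup((ES)^++EA),\ (ES)^+\big).
\end{aligned}$$

The closure $(ES)^+$ is computable because it is taken inside the finite set $T_{k,r+1}$.

**Lemma 6.** *$t_k(M+N)=t_k(M)+t_k(N)$ and $t_k(EM)=E\,t_k(M)$.*

*Proof.* We use induction on $k$, for all $r$ at once.

Let $k=0$. In $M+N$, every point of the second summand is $R_0$-related to every point of the first. No other relations hold between the summands. This gives the formula for sums.

Now let $M$ have height $\beta$. The top row of $EM$ is $M$, and the other rows are restrictions of $M$. The relation $R_{i+1}$ stays within a row and acts there as $R_i$. This accounts for every component of $t_0(EM)$ except the one for $R_0$. By (2), the set of colours below the top row of $EM$ is

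$$\{M(y):y_0<\beta\}=\operatorname{ran}P_0.$$

The top row contains every colour in $C$. So the component for $R_0$ is $C\times\operatorname{ran}P_0$.

For the step from $k$ to $k+1$, apply $t_k$ to the four identities of Lemma 4. By the induction hypothesis, $t_k$ commutes with $+$ and $E$, and hence with $Z\mapsto Z^+$. The result is exactly the definition of the operations on $T_{k+1,r}$. ∎

**Proof of Theorem 1.** The frame $I_0$ has one point. Let $\mathbf 1_c$ be its colouring with colour $c\in\{0,1\}^r$. The types of these colourings are computed by

$$t_0(\mathbf 1_c)=(\{c\},\emptyset,\dots,\emptyset),\qquad t_{k+1}(\mathbf 1_c)=\big(\{t_k(\mathbf 1_{c0}),t_k(\mathbf 1_{c1})\},\ \emptyset\big).$$

Write $\mathbf 1$ for the case $r=0$. The $0$-colouring $\mathbf 1+\mathbf 1$ has height $1=\tau_0$, so $E^n(\mathbf 1+\mathbf 1)$ is the $0$-colouring of height $\tau_n$. By Lemma 6, its $k$-type is

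$$E^n\big(t_k(\mathbf 1)+t_k(\mathbf 1)\big),$$

which is computable from $m$, $k$ and $n$. Lemma 5 therefore decides the theory of $B(I_{\tau_n})$. By the translation after Lemma 2, this decides the theory of $F_n$, uniformly in $n$. ∎

## 4. Infinitely many modalities

For Theorem 2 we use the extended frame $I_{\varepsilon_0}$ (compare [8]).

**Lemma 7.** *$B(I_{\varepsilon_0})\cong F_\omega$.*

*Proof.* Restriction to $U$ is a homomorphism onto $B(U)\cong F_\omega$. It remains to show that every nonempty step set $X\subseteq I_{\varepsilon_0}$ meets $U$.

Tests with $\alpha\ge\varepsilon_0$ are false on $I_{\varepsilon_0}$. So for some finite $d$ and some $\delta<\varepsilon_0$, the set $X$ is defined by tests $x_i>\alpha$ with $i<d$ and $\alpha<\delta$. Take $x\in X$; we may assume that $x_i=0$ for $i\ge d$.

Let $j$ be least with $x_j<\varepsilon_0$, and enlarge $\delta$ so that $x_j\le\delta<\varepsilon_0$. Replace the coordinates $x_{j-1},\dots,x_0$, which all equal $\varepsilon_0$, by $\omega^\delta,\omega^{\omega^\delta},\dots$. The result is a point of $U$ that agrees with $x$ on all the defining tests, so it lies in $X$. ∎

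Let $\Omega_c$ be the colouring of height $\varepsilon_0$ with constant colour $c$.

**Lemma 8.**

(a) *$\operatorname{Seg}\Omega_c$ is the least set that contains $\mathbf 1_{c0},\mathbf 1_{c1}$ and is closed under $+$ and $E$.*

(b) *$\operatorname{Ext}\Omega_c$ is the least set that contains $\Omega_{c0},\Omega_{c1}$ and is closed under $E$ and under $N\mapsto K+N$ for each $K\in\operatorname{Seg}\Omega_c$.*

*Proof.* The two sets consist of all colourings with colours in $\{c0,c1\}$ whose height is, respectively, less than $\varepsilon_0$ or equal to $\varepsilon_0$. They have the stated closure properties because $\omega^{\varepsilon_0}=\varepsilon_0$.

For minimality, write such a colouring as $N=EN_1+\dots+EN_s$ by Lemma 3. The $N_j$ also have colours in $\{c0,c1\}$.

(a) Use induction on the height $\beta<\varepsilon_0$ of $N$. If $\beta=0$, then $N$ is $\mathbf 1_{c0}$ or $\mathbf 1_{c1}$. Otherwise $|N|=1+\beta<\omega^\beta$, so every $N_j$ has height less than $\beta$, and the induction hypothesis applies.

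(b) Use induction on a number $d$ such that $N$ depends only on the first $d$ coordinates. If $d=0$, then $N$ is $\Omega_{c0}$ or $\Omega_{c1}$. Let $d>0$. Since $|N|=\omega^{\varepsilon_0}$, the colouring $N_s$ has height $\varepsilon_0$, and $EN_j\in\operatorname{Seg}\Omega_c$ for $j<s$. As $N_s$ is the top row of $N$, it depends only on its first $d-1$ coordinates. So the induction hypothesis applies to $N_s$. ∎

**Proof of Theorem 2.** We compute $t_k(\Omega_c)$ by recursion on $k$, for all colours $c$. Every $R_i$ is nonempty on $I_{\varepsilon_0}$, so

$$t_0(\Omega_c)=\big(\{c\},\{(c,c)\},\dots,\{(c,c)\}\big).$$

By Lemmas 6 and 8, $t_{k+1}(\Omega_c)=(A,S)$, where

- $S$ is the closure of $\{t_k(\mathbf 1_{c0}),t_k(\mathbf 1_{c1})\}$ under $+$ and $E$;
- $A$ is the closure of $\{t_k(\Omega_{c0}),t_k(\Omega_{c1})\}$ under $E$ and the maps $a\mapsto s+a$ for $s\in S$.

Both closures are taken in a finite set, so they are computable. For the empty colour $c$, this gives the $k$-type of the $0$-colouring of height $\varepsilon_0$, uniformly in $k$ and $m$.

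Given a sentence, choose $m$ to bound the indices of its diamonds. Lemma 5 then decides whether it holds in $B(I_{\varepsilon_0})$, which is isomorphic to $F_\omega$ by Lemma 7. ∎

## References

1. J. P. Aguilera and F. Pakhomov, *The logic of correct models*, arXiv:2402.15382.
2. S. N. Artemov and L. D. Beklemishev, *On propositional quantifiers in provability logic*, Notre Dame J. Formal Logic 34 (1993).
3. L. D. Beklemishev, *On the unification problem for GLP*, Izv. Math. 89:1 (2025); arXiv:2404.04893.
4. L. D. Beklemishev, J. J. Joosten and M. Vervoort, *A finitary treatment of the closed fragment of Japaridze's provability logic*, J. Logic Comput. 15 (2005).
5. L. D. Beklemishev and A. Visser, *Problems in the logic of provability*, in: Mathematical Problems from Applied Logic I, Springer, 2006.
6. S. Feferman and R. L. Vaught, *The first order properties of products of algebraic systems*, Fund. Math. 47 (1959).
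7. D. Fernández-Duque and J. J. Joosten, *Models of transfinite provability logic*, J. Symbolic Logic 78 (2013); arXiv:1204.4837.
8. T. F. Icard, *Models of the polymodal provability logic*, MSc thesis, Universiteit van Amsterdam, 2008.
9. K. N. Ignatiev, *On strong provability predicates and the associated modal logics*, J. Symbolic Logic 58 (1993).
10. F. Pakhomov, *On elementary theories of GLP-algebras*, arXiv:1412.4439. Journal version: *Linear GLP-algebras and their elementary theories*, Izv. Math. 80:6 (2016).
11. F. Pakhomov, *On the complexity of the closed fragment of Japaridze's provability logic*, Arch. Math. Logic 53 (2014); arXiv:1305.6065.
12. S. Shelah, *The monadic theory of order*, Ann. of Math. 102 (1975).
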